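\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{{\bf W}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\Div}{\operatorname{div}}

\title{\bf A short proof of existence for quasilinear Lane-Emden equations with absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigskip

\noindent{\small {\bf Abstract} Bidaut-V\'eron, Nguyen and V\'eron proved that $-\Delta_pu+|x|^{-\beta}g(u)=\mu$ has a renormalized solution when $g$ has power growth and $\mu$ vanishes on the null sets of a suitable Lorentz-Bessel capacity. We give a short proof of their theorem, and of its companion for exponential absorption. The solution is the limit of a single sequence of variational solutions, whose compactness comes from one test function. No good-$\lambda$ inequality is needed.}

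\section{Introduction}

Throughout, $\Omega\subset\RR^N$ is a bounded domain of diameter $d$, and $1<p<N$. We are concerned with the Dirichlet problem
\begin{equation}\label{P}
-\Delta_pu+g(x,u)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$, $\mu$ is a bounded Radon measure, and $g$ is a Carath\'eodory function, odd and nondecreasing in its second variable. For $p=2$, B\'enilan and Brezis \cite{BeBr} found a growth condition on $g$ under which every $\mu$ is allowed. For $p=2$ and $g=|u|^{q-1}u$, $q>1$, Baras and Pierre \cite{BaPi} showed that the measures allowed are exactly those which vanish on sets of zero Bessel capacity $C_{2,q'}$. For general $p$, a necessary condition is due to Bidaut-V\'eron \cite{Bi}, and sufficient conditions to Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV}. Our purpose is to give a simpler proof of the two main theorems of \cite{BNV}.

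Let $G_p$ be the Bessel kernel of order $p$ and $\|\cdot\|_{a,b}$ the norm of the Lorentz space $L^{a,b}(\RR^N)$. The Lorentz-Bessel capacity of a Borel set $E$ is
$$C_{p,a,b}(E)=\inf\{\|f\|_{a,b}:\ f\geq0,\ G_p*f\geq1\text{ on }E\}.$$
We write $\mu\ll C_{p,a,b}$ if $|\mu|(E)=0$ for every Borel set $E\subset\Omega$ of zero capacity. Measures on $\Omega$ are extended by zero to $\RR^N$. For a measure $\nu\geq0$ we abbreviate the truncated Wolff potential as
$$\W[\nu](x)=\W^{2d}_{1,p}[\nu](x)=\int_0^{2d}\left(\frac{\nu(B_t(x))}{t^{N-p}}\right)^{\frac1{p-1}}\frac{dt}t .$$

\begin{theorem}[{\cite[Th 1.1]{BNV}}]\label{power}
Let $q>p-1$, $0\leq\beta<N$ and $a=\frac{Nq}{Nq-(p-1)(N-\beta)}$. Let $g(x,u)=|x|^{-\beta}g_0(u)$, with $g_0$ continuous, odd and nondecreasing. Suppose that one of the following holds.\smallskip

\noindent 1- $g_0(t)=|t|^{q-1}t$ and $\mu\ll C_{p,a,\frac q{q+1-p}}$.\smallskip

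\noindent 2- $\int_1^\infty g_0(t)t^{-q-1}dt<\infty$ and $\mu\ll C_{p,a,1}$.\smallskip

\noindent Then \eqref{P} has a renormalized solution $u$, which satisfies
\begin{equation}\label{est}
-c\W[\mu^-]\leq u\leq c\W[\mu^+]\qquad\text{a.e. in }\Omega,
\end{equation}
with $c=c(N,p)$.
\end{theorem}

For the exponential case, let $h_\eta(t)=(-\ln\min\{t,\frac12\})^{-\eta}$, $\eta\geq0$, and
$${\bf M}^\eta_{p,2d}[\nu](x)=\sup_{0<t<2d}\frac{\nu(B_t(x))}{t^{N-p}h_\eta(t)}.$$

\begin{theorem}[{\cite[Th 1.2]{BNV}}]\label{expo}
Let $\tau>0$, $\lambda\geq1$, $\eta=\frac{(p-1)(\lambda-1)}\lambda$ and $g(x,u)={\rm sign}(u)(e^{\tau|u|^\lambda}-1)$. There is $M=M(N,p,\tau,\lambda)>0$ with the following property. If $\mu^+=f_1+\nu_1$ and $\mu^-=f_2+\nu_2$, where the $f_i\in L^1(\Omega)$ and the bounded measures $\nu_i$ are nonnegative, and if
$$\big\|{\bf M}^\eta_{p,2d}[\nu_i]\big\|_{L^\infty(\Omega)}<M,\qquad i=1,2,$$
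then \eqref{P} has a renormalized solution satisfying \eqref{est}.
\end{theorem}

We keep the strategy of \cite{BNV}, which is to exhaust $\mu^\pm$ by measures $\nu$ such that $g(\cdot,c\W[\nu])$ is integrable. We also quote the same three facts about the equation \emph{without} absorption (Section \ref{classical}). No result of \cite{BNV} is used, and each of its three main steps is replaced by a shorter one.

First, the potential estimates of \cite{BNV} come from a good-$\lambda$ inequality with exponential decay, proved on Whitney cubes by extending the work of Honz\'\i k and Jaye \cite{HoJa}. Here the power case follows from a geometric series over dyadic cubes, and the exponential case from splitting one integral. Second, the exhaustion of $\mu^\pm$ is obtained in \cite{BNV} from quasicontinuous representatives, separation of an epigraph, the Riesz representation theorem and a localization. Here one application of the minimax theorem produces the density of $\nu$. Third, the solution is reached in \cite{BNV} by three successive passages to the limit, which require ordered families of renormalized solutions, a signed Wolff estimate, and quantitative decompositions of monotone sequences of measures. Here we mollify $\mu$ once. The measures $\nu$ serve only as barriers, and one test function shows that the absorption above the barrier is at most the discarded mass.

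The individual devices are classical, and our contribution is the way they are combined. Proposition \ref{wolff} is a form of the inequalities of Muckenhoupt and Wheeden \cite{MuWh} and Hedberg and Wolff \cite{HeWo}. Its proof is the usual proof of the dyadic Carleson embedding, applied to a dyadic model in the spirit of \cite{HeWo,COV}; the decay over generations of cubes is also used in \cite{HoJa}. Proposition \ref{hedberg} uses Hedberg's splitting \cite{He}. Results like Proposition \ref{approx} go back to Feyel and de la Pradelle \cite{FePra}, and the use of minimax in potential theory to Fuglede \cite{Fu}. The test function in Section \ref{general} is that of the $L^1$ theory of Brezis and Strauss \cite{BrSt}. For $p=2$, mollified data and the stability of solvability under small changes of mass are studied by Brezis, Marcus and Ponce \cite{BMP}. We do not need the recent uniqueness theorems \cite{DKM,Ha} for renormalized solutions.

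\section{Lorentz spaces, potentials and capacities}

We write $\MM^b(\Omega)$ for the bounded Radon measures on $\Omega$, and $\MM^b_+(\Omega)$ for the nonnegative ones. The letter $C$ denotes finite constants which may change from line to line, $r'$ is the exponent conjugate to $r$, and $T_k(t)=\max\{-k,\min\{t,k\}\}$.

\subsection{Lorentz spaces}

Let $1<r<\infty$ and $1\leq s\leq\infty$, and let $F^*$ be the decreasing rearrangement of $F$. The space $L^{r,s}=L^{r,s}(\RR^N)$ is a Banach space whose norm is equivalent to $\|t^{1/r}F^*(t)\|_{L^s(dt/t)}$. Let $\CB$ be the convex cone of bounded nonnegative measurable functions with compact support. We use two textbook facts \cite[Chapters 3 and 4]{BeSh}.\smallskip

\noindent (L1) H\"older's inequality $\int|Ff|\,dx\leq C\|F\|_{r,s}\|f\|_{r',s'}$ holds. Conversely, if $F\geq0$ and $\int Ff\,dx\leq C\|f\|_{r',s'}$ for all $f\in\CB$, then $F\in L^{r,s}$.\smallskip

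\noindent (L2) The Hardy-Littlewood maximal operator is bounded on $L^{r,s}$.\smallskip

\noindent We also recall that $\sup_{t>0}t^{-N}\nu(B_t(\cdot))$ is in weak $L^1$ for every $\nu\in\MM^b_+(\Omega)$. In particular $\W[\nu]$ is finite a.e.

\subsection{Estimates on Wolff potentials}

\begin{proposition}\label{wolff}
Let $1<r<\infty$, $1\leq s\leq\infty$ and $\nu\in\MM^b_+(\Omega)$. If $G_p*\nu\in L^{r,s}$, then $\W[\nu]^{p-1}\in L^{r,s}$.
\end{proposition}

\begin{proof}
Let $\CD$ be the family of cubes $Q=\ell(j+[0,1)^N)$, where $j\in\mathbb Z^N$ and $\ell=\ell(Q)\in\{2d,d,d/2,\dots\}$. Let $3Q$ be the concentric triple of $Q$, and put
$$\theta=\min\Big\{1,\frac1{p-1}\Big\},\qquad a_Q=\frac{\nu(3Q)}{\ell(Q)^{N-p}},\qquad S=\sum_{Q\in\CD}a_Q^\theta\chi_Q,\qquad F=(G_p*\nu)^\theta .$$
If $x\in Q$ and $\ell(Q)/2<t\leq\ell(Q)$, then $B_t(x)\subset3Q$. Hence
$$\W[\nu]^{p-1}\leq C\Big(\sum_{Q\in\CD}a_Q^{\frac1{p-1}}\chi_Q\Big)^{p-1}\leq CS^{1/\theta}.$$
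We know that $F\in L^{r/\theta,s/\theta}$, and it suffices to prove the same for $S$.

Since $G_p(z)\geq C^{-1}|z|^{p-N}$ for $|z|\leq4\sqrt Nd$ (see \cite[Sec 1.2]{AdHe}), we have $a_P^\theta\leq CF$ on every $P\in\CD$. Consider the subcubes $Q$ of $P$ of side $2^{-k}\ell(P)$. Their triples lie in $3P$ and overlap at most $3^N$ times, so the mean of the corresponding $a_Q$ is at most $3^N2^{-kp}a_P$. By concavity, the mean of the $a_Q^\theta$ is at most $(3^N2^{-kp}a_P)^\theta$. Summing over $k\geq0$ gives
\begin{equation}\label{pack}
\sum_{Q\subset P}a_Q^\theta|Q|\leq Ca_P^\theta|P|\leq C\int_PF\,dx .
\end{equation}
Now let $f\in\CB$, let $f_Q$ be its mean on $Q$, and let $\CM f=\sup_{Q\in\CD}f_Q\chi_Q$. The set $\{\CM f>t\}$ is the disjoint union of the maximal cubes $P\in\CD$ with $f_P>t$. Applying \eqref{pack} to these cubes,
$$\int Sf\,dx=\int_0^\infty\sum_{Q:\,f_Q>t}a_Q^\theta|Q|\,dt\leq C\int_0^\infty\!\!\int_{\{\CM f>t\}}F\,dx\,dt=C\int F\,\CM f\,dx .$$
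By (L1) and (L2), the last integral is at most $C\|f\|_{(r/\theta)',(s/\theta)'}$. By (L1) again, $S\in L^{r/\theta,s/\theta}$.
\end{proof}

\begin{proposition}\label{hedberg}
Let $\lambda\geq1$, $\eta=\frac{(p-1)(\lambda-1)}\lambda$, $A>0$ and $\nu\in\MM^b_+(\Omega)$. If ${\bf M}^\eta_{p,2d}[\nu]\leq A$ a.e. in $\Omega$, then $\exp(\gamma\W[\nu]^\lambda)\in L^1(\Omega)$ for $0<\gamma<p\lambda^{-\lambda}A^{-\frac\lambda{p-1}}$.
\end{proposition}

\begin{proof}
Let $m(x)=2^p+\sup_{t>0}t^{-N}\nu(B_t(x))$ and $t_0=m(x)^{-1/p}\leq\frac12$. We bound $t^{p-N}\nu(B_t(x))$ by $(t/t_0)^p$ for $t<t_0$, and by $Ah_\eta(t)$ for $t_0\leq t<2d$. The radii $t<t_0$ and $t>\frac12$ contribute at most a constant, so for a.e. $x\in\Omega$
$$\W[\nu](x)\leq C+A^{\frac1{p-1}}\int_{t_0}^{1/2}(-\ln t)^{\frac1\lambda-1}\frac{dt}t\leq C+\lambda A^{\frac1{p-1}}\Big(\frac{\ln m(x)}p\Big)^{\frac1\lambda}.$$
Choose $\kappa$ with $\gamma\lambda^\lambda A^{\frac\lambda{p-1}}/p<\kappa<1$. Then $\exp(\gamma\W[\nu]^\lambda)\leq Cm^\kappa$, which is integrable on $\Omega$ because $m$ is in weak $L^1(\Omega)$.
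\end{proof}

\subsection{Exhaustion of measures}

We use the minimax theorem in the following form (\cite{Fan}, \cite[Sec 2.4]{AdHe}). Let $X$ be a compact convex subset of a Hausdorff topological vector space and $Y$ a convex set, both nonempty. If $\Phi:X\times Y\to\RR$ is convex and lower semicontinuous in the first variable and concave in the second, then $\min_X\sup_Y\Phi=\sup_Y\min_X\Phi$.

\begin{proposition}\label{approx}
Let $1<r<\infty$, $1\leq s\leq\infty$, and let $\mu\in\MM^b_+(\Omega)$ satisfy $\mu\ll C_{p,r',s'}$. For every $\delta>0$ there is a measure $\nu$ such that $0\leq\nu\leq\mu$, $(\mu-\nu)(\Omega)\leq\delta$ and $G_p*\nu\in L^{r,s}$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{r',s'}$. We claim that for some $A<\infty$
\begin{equation}\label{small}
\int_\Omega\min\{1,G_p*f\}\,d\mu\leq\delta+A\|f\|\qquad\text{for all }f\in\CB .
\end{equation}
Otherwise, taking $A=2^j\mu(\Omega)$, we find $f_j\in\CB$ with $\|f_j\|\leq2^{-j}$ for which the integral exceeds $\delta$. Then $f=\sum_jf_j\in L^{r',s'}$, and the Borel set $\{G_p*f=\infty\}$ has zero capacity, since every positive multiple of $f$ is admissible for it. Thus $\sum_jG_p*f_j<\infty$, and so $G_p*f_j\to0$, $\mu$-a.e. This contradicts the dominated convergence theorem.

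The set $X=\{\phi\in L^2(\mu):0\leq\phi\leq1\}$ is convex and weakly compact. On $X\times\CB$ define
$$\Phi(\phi,f)=\int_\Omega\big(1-\phi+\phi\,(G_p*f)\big)\,d\mu-A\|f\| .$$
Since $G_p*f$ is bounded, $\Phi$ is affine and weakly continuous in $\phi$. It is concave in $f$, and \eqref{small} says exactly that $\min_\phi\Phi(\phi,f)\leq\delta$ for each $f$. By the minimax theorem, a single $\phi\in X$ satisfies $\Phi(\phi,f)\leq\delta$ for all $f\in\CB$. For $\nu=\phi\mu$ this reads, by Fubini's theorem,
$$(\mu-\nu)(\Omega)+\int(G_p*\nu)f\,dx\leq\delta+A\|f\|\qquad\text{for all }f\in\CB .$$
Taking $f=0$ gives $(\mu-\nu)(\Omega)\leq\delta$. Replacing $f$ by $tf$ and letting $t\to\infty$ gives $\int(G_p*\nu)f\,dx\leq A\|f\|$, so $G_p*\nu\in L^{r,s}$ by (L1).
\end{proof}

\section{Renormalized solutions}

\subsection{Known results}\label{classical}

A measure is \emph{diffuse} if it vanishes on the Borel sets of zero $W^{1,p}$-capacity. For subsets of $\Omega$, these null sets are the same whether the capacity is taken relative to $\Omega$ or to a larger ball. Each $\mu\in\MM^b(\Omega)$ splits uniquely as $\mu_0+\mu_s^+-\mu_s^-$, with $\mu_0$ diffuse and $\mu_s^\pm\geq0$ mutually singular and concentrated on a set of zero capacity. \emph{Narrow} convergence is convergence against bounded continuous functions on $\Omega$.

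\begin{definition}[\cite{DMOP}]
A measurable, a.e. finite function $u$ is a renormalized solution with datum $\mu$ of
\begin{equation}\label{P0}
-\Delta_pu=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
if the following hold. All $T_k(u)$ belong to $W^{1,p}_0(\Omega)$. The gradient defined through these truncations satisfies $|\nabla u|^{p-1}\in L^r(\Omega)$ for $1\leq r<\frac N{N-1}$. There are diffuse measures $\lambda_k^\pm\in\MM^b_+(\Omega)$, concentrated on $\{u=\pm k\}$ and tending narrowly to $\mu_s^\pm$ as $k\to\infty$, such that
$$-\Delta_pT_k(u)=\chi_{\{|u|<k\}}\mu_0+\lambda_k^+-\lambda_k^-$$
against test functions in $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$.

A renormalized solution of \eqref{P} is a function $u$ such that $g(\cdot,u)\in L^1(\Omega)$ and $u$ is a renormalized solution of \eqref{P0} with datum $\mu-g(\cdot,u)$.
\end{definition}

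When the datum is a bounded function, the weak solution of \eqref{P0} in $W^{1,p}_0(\Omega)$ is a renormalized solution. Apart from this, we only need the next three theorems. The last one is the global form of the estimate of Kilpel\"ainen and Mal\'y \cite{KiMa}.

\begin{theorem}[{\cite[Th 2.1]{BGO}}]\label{bgo}
A bounded diffuse measure on a bounded open set $B$ equals $f-\Div H$ in $\CD'(B)$, for some $f\in L^1(B)$ and $H\in L^{p'}(B)^N$.
\end{theorem}

\begin{theorem}[{\cite[Th 3.4]{DMOP}}]\label{stab}
Let $\mu\in\MM^b(\Omega)$ with $\mu_0=f-\Div H$, and let $u_n$ be renormalized solutions of \eqref{P0} with data $f_n-\Div H_n+\sigma_n^1-\sigma_n^2$. Assume that $f_n\rightharpoonup f$ weakly in $L^1(\Omega)$, that $H_n\to H$ in $L^{p'}(\Omega)^N$ with $\Div H_n$ bounded in $\MM^b(\Omega)$, and that $\sigma_n^1,\sigma^2_n\in\MM^b_+(\Omega)$ tend narrowly to $\mu_s^+,\mu_s^-$ respectively. Then a subsequence of $\{u_n\}$ converges a.e. to a renormalized solution with datum $\mu$.
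\end{theorem}

\begin{theorem}[{\cite[Th 2.1]{PhVer}}]\label{pv}
There is $K=K(N,p)$ such that every renormalized solution $v$ of \eqref{P0} with datum $\nu\in\MM^b_+(\Omega)$ satisfies $0\leq v\leq K\W[\nu]$ a.e. in $\Omega$.
\end{theorem}

\subsection{Application to mollified data}

For $n\geq1$ let $\rho_n=|B_{d/n}|^{-1}\chi_{B_{d/n}}$. If $\mu\in\MM^b(\Omega)$, then $\rho_n*\mu$ is a bounded function, which we restrict to $\Omega$ when it is used as a datum.

\begin{corollary}\label{barrier}
There is $c=c(N,p)$ such that, for all $\nu\in\MM^b_+(\Omega)$ and all $n$, the solution $v_n\in W^{1,p}_0(\Omega)$ of $-\Delta_pv_n=\rho_n*\nu$ satisfies $0\leq v_n\leq c\W[\nu]$ a.e. in $\Omega$.
\end{corollary}

\begin{proof}
Fix $x\in\Omega$, and put $\epsilon=d/n$ and $\omega(t)=\big(t^{p-N}\nu(B_{2t}(x))\big)^{\frac1{p-1}}$. By Fubini's theorem,
$$\int_{B_t(x)}\rho_n*\nu\,dy\leq\min\{1,t/\epsilon\}^N\,\nu(B_{t+\epsilon}(x)).$$
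Since $\omega(\epsilon)\leq C\omega(t)$ for $\epsilon\leq t\leq2\epsilon$, it follows that
$$\W[\rho_n*\nu](x)\leq\omega(\epsilon)\int_0^\epsilon\Big(\frac t\epsilon\Big)^{p'}\frac{dt}t+\int_\epsilon^{2d}\omega(t)\frac{dt}t\leq C\int_0^{2d}\omega(t)\frac{dt}t\leq C\W[\nu](x).$$
For the last step, substitute $t$ for $2t$ and note that the radii in $(2d,4d)$ contribute no more than those in $(d,2d)$, because $\nu(B_t(x))=\nu(\Omega)$ for $t>d$. All constants depend only on $N$ and $p$, and Theorem \ref{pv} applies.
\end{proof}

\begin{corollary}\label{limit}
Let $\mu\in\MM^b(\Omega)$, and let $z_n\in L^\infty(\Omega)$ converge weakly in $L^1(\Omega)$ to $z$. If $u_n\in W^{1,p}_0(\Omega)$ solves $-\Delta_pu_n=\rho_n*\mu-z_n$, then a subsequence converges a.e. to a renormalized solution of \eqref{P0} with datum $\mu-z$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{bgo} to $\mu_0$ in an open ball containing the closure of $\Omega+B_d$. Then, in $\Omega$,
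$$\rho_n*\mu-z_n=(\rho_n*f-z_n)-\Div(\rho_n*H)+\rho_n*\mu_s^+-\rho_n*\mu_s^- .$$
Here $\rho_n*f\to f$ in $L^1(\Omega)$, $\rho_n*H\to H$ in $L^{p'}(\Omega)^N$, and $\Div(\rho_n*H)=\rho_n*(f-\mu_0)$ is bounded in $L^1(\Omega)$. If $\varphi$ is bounded and continuous in $\Omega$ and zero outside, then $\rho_n*\varphi\to\varphi$ boundedly at every point of $\Omega$. Hence $\rho_n*\mu_s^\pm\to\mu_s^\pm$ narrowly, and Theorem \ref{stab} applies.
\end{proof}

\section{Equations with absorption}

\subsection{A general criterion}\label{general}

From now on $c$ is the constant of Corollary \ref{barrier}. The next result plays the role of \cite[Th 4.1]{BNV}, where the constant is that of Theorem \ref{pv} and the approximating measures have compact support.

\begin{theorem}\label{crit}
Let $\mu=\mu_1-\mu_2$ with $\mu_1,\mu_2\in\MM^b_+(\Omega)$. Assume that for $i=1,2$ and every $\delta>0$ there is a measure $\nu$ such that
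\begin{equation}\label{hyp}
0\leq\nu\leq\mu_i,\qquad(\mu_i-\nu)(\Omega)\leq\delta,\qquad g(\cdot,c\W[\nu])\in L^1(\Omega).
\end{equation}
Then \eqref{P} has a renormalized solution $u$ with $-c\W[\mu_2]\leq u\leq c\W[\mu_1]$ a.e. in $\Omega$.
\end{theorem}

\begin{proof}
The function $T_n(g(x,\cdot))$ is bounded, continuous and nondecreasing. Minimizing the associated convex functional therefore gives $u_n\in W^{1,p}_0(\Omega)$ such that
$$-\Delta_pu_n+z_n=\rho_n*\mu,\qquad z_n=T_n(g(\cdot,u_n)).$$
Let $0\leq\nu\leq\mu_1$, and let $v_n$ be as in Corollary \ref{barrier}. We subtract the equations of $u_n$ and $v_n$, and test with $\psi_k=\min\{1,k(u_n-v_n)^+\}$. Since $\mu-\nu\leq\mu_1-\nu$,
\begin{equation}\label{key}
\int_\Omega\big(|\nabla u_n|^{p-2}\nabla u_n-|\nabla v_n|^{p-2}\nabla v_n\big)\cdot\nabla\psi_k\,dx+\int_\Omega z_n\psi_k\,dx\leq(\mu_1-\nu)(\Omega).
\end{equation}
Both integrands are nonnegative, the first by monotonicity and the second because $u_n>v_n\geq0$ where $\psi_k>0$.

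For $\nu=\mu_1$ the right-hand side vanishes. Strict monotonicity then gives $\nabla\psi_k=0$, so $\psi_k=0$ and
\begin{equation}\label{upper}
u_n\leq c\W[\mu_1]\qquad\text{a.e. in }\Omega.
\end{equation}
For general $\nu$, letting $k\to\infty$ in \eqref{key} gives $\int_{\{u_n>v_n\}}z_n^+\,dx\leq(\mu_1-\nu)(\Omega)$. On the set $\{u_n\leq v_n\}$ we have $z_n^+\leq g(\cdot,c\W[\nu])$. Thus, for every measurable $E\subset\Omega$ and every $n$,
$$\int_Ez_n^+\,dx\leq(\mu_1-\nu)(\Omega)+\int_Eg(x,c\W[\nu])\,dx .$$
By \eqref{hyp}, $\{z_n^+\}$ is bounded in $L^1(\Omega)$ and equi-integrable. As $g$ is odd, the same argument applies to $-u_n$ and $\mu_2$. It shows that $u_n\geq-c\W[\mu_2]$ and that $\{z_n^-\}$ is bounded and equi-integrable.

By the Dunford-Pettis theorem and Corollary \ref{limit}, along a subsequence $z_n\rightharpoonup z$ weakly in $L^1(\Omega)$ and $u_n\to u$ a.e., where $u$ is a renormalized solution of \eqref{P0} with datum $\mu-z$. Then $z_n\to g(\cdot,u)$ a.e., and Vitali's theorem gives $z=g(\cdot,u)$. So $u$ solves \eqref{P}, and it inherits \eqref{upper} and the lower bound.
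\end{proof}

\subsection{Proofs of Theorem \ref{power} and Theorem \ref{expo}}

In both proofs we verify \eqref{hyp} for $\mu_1=\mu^+$ and $\mu_2=\mu^-$. Theorem \ref{crit} then gives the solution and the estimate \eqref{est}.

\begin{proof}[Proof of Theorem \ref{power}]
Put $\alpha=\frac{N-\beta}{Nq}$ and $r=\frac1{\alpha(p-1)}$, so that $r>1$ and $r'=a$. Put $s=\frac q{p-1}$ in case 1 and $s=\infty$ in case 2. In either case the hypothesis says that $\mu_i\ll C_{p,r',s'}$. Given $\delta>0$, Propositions \ref{approx} and \ref{wolff} provide $0\leq\nu\leq\mu_i$ with $(\mu_i-\nu)(\Omega)\leq\delta$ and $\W[\nu]^{p-1}\in L^{r,s}$. For $w=(c\W[\nu])^*$ this means that
$$\int_0^\infty\big(t^\alpha w(t)\big)^q\frac{dt}t<\infty\quad\text{in case 1},\qquad w(t)\leq Ct^{-\alpha}\quad\text{in case 2}.$$
The rearrangement of $|x|^{-\beta}$ is $Ct^{-\beta/N}=Ct^{\alpha q-1}$. By the Hardy-Littlewood rearrangement inequality,
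$$\int_\Omega|x|^{-\beta}g_0(c\W[\nu])\,dx\leq C\int_0^{|\Omega|}t^{\alpha q}g_0(w(t))\frac{dt}t .$$
In case 1 the right-hand side is finite, since $g_0(w)=w^q$. In case 2, the substitution $y=Ct^{-\alpha}$ bounds it by $C\int_{y_0}^\infty g_0(y)y^{-q-1}dy$ for some $y_0>0$, which is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
Let $\gamma=\tau(2^{p'}c)^\lambda$ and $M=\big(p\lambda^{-\lambda}\gamma^{-1}\big)^{\frac{p-1}\lambda}$. By Proposition \ref{hedberg}, $\exp(\gamma\W[\nu_i]^\lambda)\in L^1(\Omega)$. Given $\delta>0$, take $\nu=T_k(f_i)+\nu_i$, with $k$ so large that $(\mu_i-\nu)(\Omega)\leq\delta$. The potential $\W[T_k(f_i)]$ is bounded by a constant $C_k$, so
$$\W[\nu]\leq2^{\frac1{p-1}}\big(C_k+\W[\nu_i]\big)\leq2^{p'}\max\{C_k,\W[\nu_i]\}.$$
Hence $g(\cdot,c\W[\nu])\leq e^{\gamma C_k^\lambda}+\exp(\gamma\W[\nu_i]^\lambda)\in L^1(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

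\bibitem{AdHe} D. R. Adams, L. I. Hedberg: {\em Function Spaces and Potential Theory}, Springer (1996).

\bibitem{BaPi} P. Baras, M. Pierre: {\em Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, {\bf Ann. Inst. Fourier 34}, 185-206 (1984).

\bibitem{BeBr} Ph. B\'enilan, H. Brezis: {\em Nonlinear problems related to the Thomas-Fermi equation}, {\bf J. Evol. Equ. 3}, 673-770 (2003).

\bibitem{BeSh} C. Bennett, R. Sharpley: {\em Interpolation of Operators}, Academic Press (1988).

\bibitem{Bi} M.-F. Bidaut-V\'eron: {\em Removable singularities and existence for a quasilinear equation with absorption or source term and measure data}, {\bf Adv. Nonlinear Stud. 3}, 25-63 (2003).

\bibitem{BNV} M.-F. Bidaut-V\'eron, Q.-H. Nguyen, L. V\'eron: {\em Quasilinear Lane-Emden equations with absorption and measure data}, {\bf J. Math. Pures Appl. 102}, 315-337 (2014); arXiv:1212.6314, whose numbering we follow.

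\bibitem{BGO} L. Boccardo, T. Gallou\"et, L. Orsina: {\em Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data}, {\bf Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13}, 539-551 (1996).

\bibitem{BMP} H. Brezis, M. Marcus, A. C. Ponce: {\em Nonlinear elliptic equations with measures revisited}, in Mathematical Aspects of Nonlinear Dispersive Equations, {\bf Ann. of Math. Stud. 163}, 55-109 (2007).

\bibitem{BrSt} H. Brezis, W. A. Strauss: {\em Semi-linear second-order elliptic equations in $L^1$}, {\bf J. Math. Soc. Japan 25}, 565-590 (1973).

\bibitem{COV} C. Cascante, J. M. Ortega, I. E. Verbitsky: {\em Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, {\bf Indiana Univ. Math. J. 53}, 845-882 (2004).

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina, A. Prignet: {\em Renormalized solutions of elliptic equations with general measure data}, {\bf Ann. Sc. Norm. Sup. Pisa 28}, 741-808 (1999).

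\bibitem{DKM} C. De Filippis, T. Kuusi, G. Mingione: {\em SOLA are unique}, arXiv:2612.27173 (2026).

\bibitem{Fan} K. Fan: {\em Minimax theorems}, {\bf Proc. Nat. Acad. Sci. U.S.A. 39}, 42-47 (1953).

\bibitem{FePra} D. Feyel, A. de la Pradelle: {\em Topologies fines et compactifications associ\'ees \`a certains espaces de Dirichlet}, {\bf Ann. Inst. Fourier 27}, 121-146 (1977).

\bibitem{Fu} B. Fuglede: {\em Le th\'eor\`eme du minimax et la th\'eorie fine du potentiel}, {\bf Ann. Inst. Fourier 15}, 65-87 (1965).

\bibitem{Ha} T. Hara: {\em Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data}, arXiv:2612.27972 (2026).

\bibitem{He} L. I. Hedberg: {\em On certain convolution inequalities}, {\bf Proc. Amer. Math. Soc. 36}, 505-510 (1972).

\bibitem{HeWo} L. I. Hedberg, T. H. Wolff: {\em Thin sets in nonlinear potential theory}, {\bf Ann. Inst. Fourier 33}, 161-187 (1983).

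\bibitem{HoJa} P. Honz\'\i k, B. Jaye: {\em On the good-$\lambda$ inequality for nonlinear potentials}, {\bf Proc. Amer. Math. Soc. 140}, 4167-4180 (2012).

\bibitem{KiMa} T. Kilpel\"ainen, J. Mal\'y: {\em The Wiener test and potential estimates for quasilinear elliptic equations}, {\bf Acta Math. 172}, 137-161 (1994).

\bibitem{MuWh} B. Muckenhoupt, R. Wheeden: {\em Weighted norm inequalities for fractional integrals}, {\bf Trans. Amer. Math. Soc. 192}, 261-274 (1974).

\bibitem{PhVer} N. C. Phuc, I. E. Verbitsky: {\em Quasilinear and Hessian equations of Lane-Emden type}, {\bf Ann. of Math. 168}, 859-914 (2008).

\end{thebibliography}
\end{document}
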